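\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title[Equidistribution of generalized eta-products]
{Equidistribution of the coefficients of generalized eta-products modulo integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F33, 11P83; Secondary 05A17, 11F20, 11K41}
\keywords{partitions; Parkin--Shanks conjecture; generalized eta-products; congruences modulo prime powers; Kakeya sets}

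\begin{abstract}
We prove that the coefficients of almost all generalized eta-products of level $N$ are equidistributed modulo any given integer, and so are blocks of consecutive coefficients, up to an error smaller than any power of $1/\log N$. The estimate is uniform in the number of coefficients. This is an averaged form of the Parkin--Shanks conjecture for every modulus. The proof rests on a gap theorem for power series modulo a prime, which we obtain from the $q$-expansion principle and a Kakeya-type estimate. We also show that the high binary and ternary digits of $k$-colored partition numbers are equidistributed for most $k$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p(n)$ count the partitions of $n$, and let $p_k(n)$ count those in which every part carries one of $k$ colors. With the notation $(a;q)_\infty=\prod_{n\geq 0}(1-aq^n)$, we have
\begin{align}\label{pk-gen}
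\sum_{n=0}^\infty p_k(n)q^n=\frac{1}{(q;q)_\infty^k}.
\end{align}
On special arithmetic progressions, functions of this kind are divisible by high prime powers. The model is the congruence of Ramanujan and Watson
\begin{align}
p(n)\equiv 0 \pmod{5^m} \quad \text{if } 24n\equiv 1 \pmod{5^m}.
\end{align}
Another example comes from the smallest parts function $\spt_\omega(n)$ of Andrews, Dixit and Yee \cite{ADY}, whose values at odd arguments are generated by an eta-quotient:
\begin{align}\label{spt-gen}
\sum_{n=0}^\infty \spt_\omega(2n+1)q^n=\frac{(q^2;q^2)_\infty^8}{(q;q)_\infty^5}.
\end{align}
Wang and Yang \cite{WY} proved that $5^m\mid \spt_\omega(n)$ whenever $n$ is odd and $12n\equiv 1 \pmod{5^m}$. For a recent general treatment of such families, see \cite{Up}.

Behind these results lies the question of how the coefficients are distributed when no congruence constrains them. They are expected to behave like random residues. The best known form of this expectation is due to Parkin and Shanks \cite{PS} for $k=1$, and to Judge, Keith and Zanello \cite{JKZ} in general.
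\begin{conj}\label{conj-PS}
For every odd $k\geq 1$, the integers $n$ for which $p_k(n)$ is odd have density $1/2$.
\end{conj}

Keith and Zanello \cite{KZ} extended this conjecture to eta-quotients, and they pointed out that no eta-quotient was known to have a positive density of odd coefficients. The strongest result toward Conjecture \ref{conj-PS} is due to Wang \cite{Wang}: each parity occurs for $\gg_k X^{4/5}/\log X$ integers $n<X$. For a general modulus $M$, Newman \cite{Newman} conjectured that $p(n)$ lies in every residue class infinitely often. This was recently proved for $(M,6)=1$ \cite{Newman6}, and it remains open for $M=3$ and $M=4$.

In this paper we prove equidistribution, for every modulus, for almost all members of a family of such products. Let $\mathcal{K}_N$ be the lattice of functions $\mathbf{k}:\Z/N\Z\rightarrow \Z$ with $\mathbf{k}(-d)=\mathbf{k}(d)$, and put
\begin{align}\label{gen-eta}
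\sum_{n=0}^\infty p_{\mathbf{k}}(n)q^n:=\prod_{d=1}^\infty \frac{1}{(1-q^d)^{\mathbf{k}(d)}}.
\end{align}
Up to a power of $q$, these series are the generalized eta-products of level $N$. When $\mathbf{k}\geq 0$, the number $p_{\mathbf{k}}(n)$ counts partitions in which the part $d$ comes in $\mathbf{k}(d)$ colors. The series \eqref{pk-gen} and \eqref{spt-gen} and the Rogers--Ramanujan products are of this form.

\begin{theorem}\label{thm-main}
Let $M\geq 2$, $s\geq 1$ and $A\geq 1$. For any integers $X\geq N\geq 4$, all $\mathbf{k}\in \mathcal{K}_N$ outside a set of density $O\big((\log N)^{-A}\big)$ satisfy
\begin{align*}
\left|\frac{\#\{0\leq n<X: (p_{\mathbf{k}}(n),\dots,p_{\mathbf{k}}(n+s-1))\equiv \mathbf{b} \ (\mathrm{mod}\ M)\}}{X}-\frac{1}{M^s}\right|\leq \frac{1}{(\log N)^A}
\end{align*}
for every $\mathbf{b}\in (\Z/M\Z)^s$. The implied constant depends only on $M$, $s$ and $A$.
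\end{theorem}

The point is that $X$ may be arbitrarily large while $N$ stays fixed. The condition on $\mathbf{k}$ is periodic, so the density is a proportion of residue classes. For instance, when $M=2$ the first $X$ coefficients depend on only $O(N\log X)$ binary digits of $\mathbf{k}$. Nevertheless, for almost all choices of these digits, about half of the $X$ coefficients are odd.

Theorem \ref{thm-main} is a case of a more general result. Let $\mathcal{G}$ be a finitely generated subgroup of the multiplicative group $1+q\Z[[q]]$. We call $\mathcal{G}$ \emph{$R$-full} if every series in $1+q\Z[[q]]$ is congruent modulo $q^{R+1}$ to an element of $\mathcal{G}$. A function of $g\in\mathcal{G}$ that depends only on finitely many coefficients modulo some integer factors through a finite quotient of $\mathcal{G}$. We denote its mean value by $\E_g$.

\begin{theorem}\label{thm-group}
Let $M\geq 2$, $s\geq 1$, $A\geq 1$ and $R\geq 2$. Suppose that $\mathcal{G}$ is $R$-full and contains $(q;q)_\infty$. Let $u\in 1+q\Z[[q]]$, and write $ug=\sum_{n\geq 0}a_g(n)q^n$ for $g\in\mathcal{G}$. Then for every integer $X\geq R$, every $\mathcal{N}\subseteq\{0,\dots,X-1\}$ and every $\mathbf{b}\in(\Z/M\Z)^s$, we have
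\begin{align*}
\E_g\left(\#\{n\in\mathcal{N}: (a_g(n),\dots,a_g(n+s-1))\equiv \mathbf{b}\ (\mathrm{mod}\ M)\}-\frac{\#\mathcal{N}}{M^s}\right)^2\ll \frac{X^2}{(\log R)^A}.
\end{align*}
The implied constant depends only on $M$, $s$ and $A$.
\end{theorem}

This applies to the ordinary eta-quotients $\prod_{d\mid N}(q^d;q^d)_\infty^{k_d}$ as soon as $N$ is divisible by $1,2,\dots,R$. The series $u$ need not be modular. For example, it may be $\sum_{n\geq 0}\spt_\omega(n+1)q^n$.

The main work is to rule out long stretches of zeros on progressions modulo powers of a prime. For $p_k(n)$ the result takes the following form.

\begin{theorem}\label{thm-test}
Let $\ell$ be a prime and $A\geq 1$. For integers $m\geq 1$ and $w\geq 2$, consider the pairs $(k,r)$ with $0\leq k,r<\ell^m$ for which the congruence
\begin{align}\label{test-cong}
p_k(\ell^m n+r)\equiv 0 \pmod{\ell}
\end{align}
holds for $0\leq n\leq w$ but not for all $n\geq 0$. Their number is $O\big(\ell^{2m}(\log w)^{-A}\big)$, where the implied constant depends only on $\ell$ and $A$.
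\end{theorem}

Thus a bounded number of terms decides \eqref{test-cong} for most pairs, whereas Sturm's bound grows like a power of $\ell^m$. This also gives an equidistribution theorem for the one-parameter family \eqref{pk-gen} at the primes $2$ and $3$. We write $\e(x)=e^{2\pi i x}$.

\begin{theorem}\label{thm-digits}
Let $\ell\in\{2,3\}$ and let $a$ be a nonzero integer. Then
\begin{align}
\lim_{\beta\rightarrow\infty}\limsup_{X\rightarrow\infty}\ \E_k\left|\frac{1}{X}\sum_{0\leq n<X}\e\left(\frac{a\,p_k(n)}{\ell^\beta}\right)\right|^2=0,
\end{align}
where $\E_k$ is the mean over the positive integers $k$ prime to $\ell$.
\end{theorem}

By Weyl's criterion, the $\beta$-th digit of $p_k(n)$ in base $\ell$ is therefore nearly equidistributed over $n<X$, for most such $k$, once $\beta$ is large.

We stress that these are statements about almost all exponents, and that the exceptional exponents depend on $X$. They do not prove Conjecture \ref{conj-PS} for any single $k$, and they give no new bound for $p(n)$ or $\spt_\omega(n)$ themselves.

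We use two ideas from earlier work. The first is that a congruence for a modular form spreads from one residue class to its multiples by squares. This is the basis of Radu's proof of Subbarao's conjecture \cite{Radu} and of the work of Ahlgren and Kim \cite{AK}, and the same conjugation appears in Wang's norm argument \cite{Wang}. We apply it to determinants, where it becomes a group of shears of the $(k,r)$-plane. The second is C\'ordoba's $L^2$ argument for Kakeya sets \cite{Cordoba}, whose non-archimedean version can be found in \cite{Caruso,DH}.

In Section \ref{sec-pre} we construct the shears and use them to prove the gap theorem, Lemma \ref{lem-gap}. Theorems \ref{thm-main}--\ref{thm-digits} are deduced from it in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}
Fix a prime $\ell$. Let $\kappa\in\{1,3,8\}$ be the largest power of $\ell$ dividing $24$, and put
\begin{align}
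G:=(q;q)_\infty^{24/\kappa}\in\F_\ell[[q]].
\end{align}
The discriminant function $\Delta=q(q;q)_\infty^{24}$ then satisfies $\Delta\equiv qG(q^\kappa) \pmod \ell$. Since $G^{\ell^t}=G(q^{\ell^t})$, the power $G^k$ is defined for every $\ell$-adic integer $k$.

For $v=\sum v(n)q^n\in\F_\ell((q))$, let $\ord v$ be the least $n$ with $v(n)\neq 0$, and set $\ord 0=\infty$. For $t\geq 0$ and $z=(k,r)\in\Z_\ell^2$ we define
\begin{align}
\pi_{t,r}v:=\sum_{n\equiv r \ (\mathrm{mod}\ \ell^t)}v(n)q^n, \qquad \nu_t(v;z):=\ord \pi_{t,r}(G^kv).
\end{align}
A \emph{cell of level $t$} is a coset of $\ell^t\Z_\ell^2$, and $\mu$ denotes the Haar probability measure on $\Z_\ell^2$. The function $\nu_t(v;\cdot)$ is constant on cells of level $t$, and
\begin{align}
\ord v=\nu_0(v;z)\leq \nu_1(v;z)\leq \nu_2(v;z)\leq\cdots.
\end{align}

These functions look the same inside every cell. Let $z_0=(k_0,r_0)\in\Z^2$ and $j\geq 0$, and define $v'$ by $\pi_{j,r_0}(G^{k_0}v)=q^{r_0}v'(q^{\ell^j})$. Using $G^{\ell^j}=G(q^{\ell^j})$ we obtain
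\begin{align}\label{rescale}
\nu_{j+t}(v;z_0+\ell^jz')=r_0+\ell^j\nu_t(v';z') \qquad (t\geq 0,\ z'\in\Z_\ell^2).
\end{align}

For $\gamma\in\Z_\ell$ such that $1+\kappa\gamma$ is the square of a unit, we define the shear
\begin{align}
\sigma_\gamma(k,r):=\big(k,\ (1+\kappa\gamma)r+\gamma k\big).
\end{align}
It fixes $k$ and multiplies $k+\kappa r$ by $1+\kappa\gamma$. Hence the shears form a group, and they permute the cells of each level. Every $\gamma\in\ell\Z_\ell$ is allowed. If $\ell\in\{2,3\}$, then every $\gamma\in\Z_\ell$ is allowed.

We need two facts about modular forms. Let $Q\geq 5$ be a power of $\ell$, and let $f$ be a holomorphic modular form of integer weight $\lambda$ on $\Gamma(Q)$ whose expansion in $x=\e(\tau/Q)$ has integer coefficients.
\begin{itemize}
\item[(S)] If $f\not\equiv 0\pmod \ell$, then the coefficient of $x^n$ is nonzero modulo $\ell$ for some $n\leq \lambda Q^4/12$. This follows from Sturm's theorem \cite{Sturm}, since $\Gamma(Q)$ has index at most $Q^3$.
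\item[(DR)] If $f\equiv 0 \pmod \ell$ and $W\in\Gamma_0(Q)$, then the expansion of $f|_\lambda W$ vanishes modulo the prime of $\Z[\e(1/Q)]$ above $\ell$. This is a case of \cite[VII, Corollaire 3.12]{DR}; see also \cite{AK,Radu}.
\end{itemize}

\begin{lemma}\label{lem-det}
Let $t\geq 1$, $B=\ell^t$ and $1\leq n\leq B$. For $z_1,\dots,z_n\in(\Z/B\Z)^2$ and $i_1,\dots,i_n\in\Z/B\Z$, write $z_j=(k_j,r_j)$ with $0\leq k_j<B$ and put
\begin{align*}
D:=\det\big(\pi_{t,r_j-i_l}G^{k_j}\big)_{1\leq j,l\leq n}\in\F_\ell[[q]].
\end{align*}
\begin{enumerate}
\item Either $D=0$ or $\ord D\leq B^{15}$.
\item Whether $D$ vanishes is unchanged if we replace every $z_j$ by $\sigma_\gamma z_j$ and every $i_l$ by $(1+\kappa\gamma)i_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=\kappa B$ and $x=\e(\tau/Q)$. For $k\geq 0$ write $\Delta^k=\sum \tau_k(m)q^m$, and set
\begin{align*}
\Delta_{k,\rho}(\tau):=\frac{1}{Q}\sum_{b \bmod Q}\e\left(-\frac{\rho b}{Q}\right)\Delta^k\left(\frac{\tau+b}{Q}\right)=\sum_{m\equiv\rho\ (\mathrm{mod}\ Q)}\tau_k(m)x^m.
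\end{align*}
Let $a$ be prime to $\ell$, and let $W\in \mathrm{SL}_2(\Z)$ be congruent to $\mathrm{diag}(a,a^{-1})$ modulo $Q$. A direct multiplication shows that
\begin{align*}
\begin{pmatrix}1&b\\0&Q\end{pmatrix}W\in \mathrm{SL}_2(\Z)\begin{pmatrix}1&b'\\0&Q\end{pmatrix} \quad\text{if } b'\equiv a^{-2}b \pmod Q.
\end{align*}
Therefore
\begin{align}\label{slash}
\Delta_{k,\rho}|_{12k}W=\Delta_{k,a^2\rho}.
\end{align}
In particular, $\Delta_{k,\rho}$ is a holomorphic modular form of weight $12k$ on $\Gamma(Q)$. Moreover,
\begin{align*}
\Delta_{k,k+\kappa r}\equiv x^k\,(\pi_{t,r}G^k)(x^\kappa)\pmod \ell.
\end{align*}
It follows that
\begin{align*}
f:=\det\big(\Delta_{k_j,\,k_j+\kappa(r_j-i_l)}\big)_{j,l}
\end{align*}
is a form of weight $12\sum k_j\leq 12B^2$ on $\Gamma(Q)$ with integer coefficients, and that $f\equiv x^{\sum k_j}D(x^\kappa)\pmod\ell$. If $D\neq 0$, then (S) gives $\ord D\leq \kappa^3B^6\leq B^{15}$. This proves (1).

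For (2), choose $a$ with $a^2\equiv 1+\kappa\gamma\pmod Q$. Then
\begin{align*}
a^2\big(k+\kappa(r-i)\big)\equiv k+\kappa\big((1+\kappa\gamma)r+\gamma k-(1+\kappa\gamma)i\big)\pmod Q.
\end{align*}
By \eqref{slash}, the form attached to the new points and indices is $f|W$. We now apply (DR) to $W$ and to $W^{-1}$.
\end{proof}

Let $t\geq 1$. We call a union $Z$ of cells of level $t$ \emph{$t$-thin} if there is a nonzero $v\in\F_\ell((q))$ such that $\nu_t(v;z)=\infty$ for all $z\in Z$. The first part of the next lemma converts long gaps of one series into exact congruences of another.

\begin{lemma}\label{lem-thin}
Let $t\geq 1$.
\begin{enumerate}
\item For every $v\neq 0$, the set $\{z:\nu_t(v;z)>\ord v+\ell^{15t}\}$ is $t$-thin.
\item The image of a $t$-thin set under a shear is $t$-thin.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\ell^t$. For $0\leq k,r<B$ we have
\begin{align}\label{system}
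\pi_{t,r}(G^kv)=\sum_{i=0}^{B-1}(\pi_{t,r-i}G^k)(\pi_{t,i}v).
\end{align}
Both $q^{i-r}\pi_{t,r-i}G^k$ and $q^{-i}\pi_{t,i}v$ lie in the field $\F_\ell((q^B))$, and the latter $B$ series may be prescribed freely. So the vanishing of \eqref{system} on $Z$ is a homogeneous linear system over this field in $B$ unknowns. Hence $Z$ is $t$-thin if and only if
\begin{align*}
D(z_1,\dots,z_B):=\det\big(\pi_{t,r_j-i}G^{k_j}\big)_{1\leq j\leq B,\ 0\leq i<B}
\end{align*}
vanishes for all $z_1,\dots,z_B\in Z$. Multiplication of $i$ by a unit only permutes the columns. Thus (2) follows from Lemma \ref{lem-det}(2).

For (1), let $z_1,\dots,z_B$ lie in the given set, and choose $i$ with $\ord\pi_{t,i}v=\ord v$. By \eqref{system} and Cramer's rule, $D(z_1,\dots,z_B)\,\pi_{t,i}v$ is an $\F_\ell[[q]]$-linear combination of the series $\pi_{t,r_j}(G^{k_j}v)$. Hence $\ord D(z_1,\dots,z_B)>B^{15}$, and the determinant vanishes by Lemma \ref{lem-det}(1).
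\end{proof}

The leading coefficient of $G^kv$ does not depend on $k$. So the complement of a thin set contains a line on which $r$ is constant, and by shearing it contains a line of every slope in $\ell\Z_\ell$. We shall use the next coefficients as well. For $h\geq 0$ let
\begin{align}
\delta(h):=\inf_{v\neq 0}\ \ell^{-2h}\,\#\big\{0\leq k,i<\ell^h: [q^{\ord v+i}]\,G^kv\neq 0\big\},
\end{align}
where $[q^n]$ denotes the coefficient of $q^n$. The pairs with $i=0$ show that $\delta(h)\geq \ell^{-h}$. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$.

\begin{lemma}\label{lem-Kakeya}
Let $h\geq 0$ and $t\geq\max(1,2h)$, and let $Z$ be $t$-thin. There is a function $f\geq 0$ on $\Z_\ell^2$ which vanishes on $Z$ and satisfies
\begin{align}\label{Kakeya}
\int f\,d\mu\geq\delta(h),\qquad \|f\|^2\leq 1+t\ell^{1-h},\qquad \|f-f^*\|^2\leq t\ell^{1-h},
\end{align}
where $f^*$ is obtained by averaging $f$ over the cells of level $2h$.
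\end{lemma}
\begin{proof}
Put $L=\ell^h$, and let $\gamma$ run over the multiples of $\ell$ in $[0,\ell^t)$. By Lemma \ref{lem-thin} there is $v_\gamma\neq 0$ with $\nu_t(v_\gamma;\cdot)=\infty$ on $\sigma_\gamma^{-1}Z$. For $0\leq i<L$, let $\chi_{\gamma,i}(k)$ be $1$ if $[q^{\ord v_\gamma+i}]\,G^kv_\gamma\neq 0$ and $0$ otherwise. It depends only on $k$ modulo $L$. Put
\begin{align*}
\lambda_{\gamma,i}(k):=(1+\kappa\gamma)(\ord v_\gamma+i)+\gamma k.
\end{align*}
If $\chi_{\gamma,i}(k)=1$, then $(k,\ord v_\gamma+i)\notin\sigma_\gamma^{-1}Z$, and so $(k,\lambda_{\gamma,i}(k))\notin Z$.

For $j\in\{2h,t\}$ we define
\begin{align*}
f_{\gamma,j}(k,r):=\frac{\ell^j}{L}\sum_{i=0}^{L-1}\chi_{\gamma,i}(k)\,\mathbf{1}\big[r\equiv\lambda_{\gamma,i}(k)\ (\mathrm{mod}\ \ell^j)\big].
\end{align*}
Let $f$ be the average of $f_{\gamma,t}$ over $\gamma$. Then $f$ vanishes on $Z$ and has integral at least $\delta(h)$, and $f^*$ is the average of $f_{\gamma,2h}$ over $\gamma$.

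Integrating over $r$, we find that
\begin{align}\label{inner}
\langle f_{\gamma,j},f_{\gamma',j}\rangle=\frac{\ell^j}{L^2}\sum_{i,i'}\int_{\Z_\ell}\chi_{\gamma,i}(k)\chi_{\gamma',i'}(k)\,\mathbf{1}\big[\ell^j\mid C_{i,i'}+(\gamma-\gamma')k\big]\,dk,
\end{align}
where $C_{i,i'}=\lambda_{\gamma,i}(0)-\lambda_{\gamma',i'}(0)$. Write $\gcd(\gamma-\gamma',\ell^t)=\ell^d$, so that $1\leq d\leq t$. Each value of $d$ occurs for a proportion at most $\ell^{1-d}$ of the pairs $(\gamma,\gamma')$.

If $j\geq d$, the divisibility in \eqref{inner} requires $\ell^d\mid C_{i,i'}$, and then it confines $k$ to one class modulo $\ell^{j-d}$. For a given $i$, the condition $\ell^d\mid C_{i,i'}$ determines $i'$ modulo $\ell^d$. Hence
\begin{align}\label{overlap}
\langle f_{\gamma,t},f_{\gamma',t}\rangle\leq \frac{\ell^d}{L^2}\cdot L\max(1,L\ell^{-d})=\max(1,\ell^{d-h}).
\end{align}
The pairs with $d\leq h$ therefore contribute at most $1$ to $\|f\|^2$. The other pairs contribute at most $\sum_{h<d\leq t}\ell^{1-d}\ell^{d-h}\leq t\ell^{1-h}$. This proves the second inequality in \eqref{Kakeya}.

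Finally suppose that $d\leq h$. Then $\gamma\neq\gamma'$, and $j-d\geq h$ for both values of $j$. So $\chi_{\gamma,i}\chi_{\gamma',i'}$ is constant on the class of $k_{i,i'}:=-C_{i,i'}/(\gamma-\gamma')$ modulo $\ell^{j-d}$. Thus \eqref{inner} equals
\begin{align*}
\frac{\ell^d}{L^2}\sum_{\ell^d\mid C_{i,i'}}\chi_{\gamma,i}(k_{i,i'})\chi_{\gamma',i'}(k_{i,i'}),
\end{align*}
which does not depend on $j$. These pairs cancel in $\|f-f^*\|^2=\|f\|^2-\|f^*\|^2$. The remaining pairs contribute at most $t\ell^{1-h}$ to $\|f\|^2$ and a nonnegative amount to $\|f^*\|^2$. This proves the last inequality.
\end{proof}

The case $h=0$ of this lemma improves the trivial bound for $\delta(h)$.

\begin{lemma}\label{lem-delta}
For every $\alpha>0$ we have $\delta(h)\gg_{\ell,\alpha}\ell^{-\alpha h}$.
\end{lemma}
\begin{proof}
Fix $t\geq 1$ with $1+\ell t\leq \ell^{\alpha t}$. By Lemma \ref{lem-Kakeya} with $h=0$ and the Cauchy--Schwarz inequality, the complement of a $t$-thin set has measure at least $\ell^{-\alpha t}$.

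Let $v\neq 0$, and consider a cell of level $jt$ on which $\nu_{jt}(v;\cdot)$ is finite. By \eqref{rescale} and Lemma \ref{lem-thin}(1), the inequality
\begin{align*}
\nu_{(j+1)t}(v;z)\leq \nu_{jt}(v;z)+\ell^{(j+15)t}
\end{align*}
holds on a proportion at least $\ell^{-\alpha t}$ of this cell. Applying this for $0\leq j<J$, we get
\begin{align*}
\mu\big\{z:\nu_{Jt}(v;z)<\ord v+\ell^{(J+15)t}\big\}\geq \ell^{-\alpha Jt}.
\end{align*}
For $h\geq 15t$ take $J=\lfloor h/t\rfloor-15$. When $k$ is fixed, different classes $r$ modulo $\ell^{Jt}$ give different nonzero coefficients of $G^kv$. Hence
\begin{align*}
\delta(h)\geq \ell^{Jt-h}\ell^{-\alpha Jt}\geq \ell^{-16t}\ell^{-\alpha h}.
\end{align*}
For $h<15t$ the same bound follows from $\delta(h)\geq\ell^{-h}$.
\end{proof}

We now feed this estimate back into Lemma \ref{lem-Kakeya}.

\begin{lemma}\label{lem-safe}
Let $A\geq 1$, and let the integer $T$ be sufficiently large in terms of $\ell$ and $A$. There is an integer $h$ with $2\leq 2h\leq T^{1/4}$ and the following property. If $T\leq t\leq 2T$ and $Z$ is $t$-thin, then some union $S$ of cells of level $2h$ satisfies
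\begin{align*}
\mu(S)\geq T^{-1/2},\qquad \mu(S\cap Z)\leq T^{-A-1}.
\end{align*}
\end{lemma}
\begin{proof}
Let $h$ be the least integer with $\ell^h\geq T^{A+4}$, and write $\delta=\delta(h)$. For large $T$ we have $2h\leq T^{1/4}$, and $\delta\geq T^{-1/5}$ by Lemma \ref{lem-delta}. Take $f$ from Lemma \ref{lem-Kakeya} and put $S=\{f^*\geq\delta/2\}$.

We have $\int_Sf^*d\mu\geq\delta/2$ and $\|f^*\|^2\leq\|f\|^2\leq 2$. By the Cauchy--Schwarz inequality, $\mu(S)\geq\delta^2/8\geq T^{-1/2}$. On $S\cap Z$ we have $|f-f^*|\geq\delta/2$, and so
\begin{align*}
\mu(S\cap Z)\leq 4\delta^{-2}\,t\ell^{1-h}\leq 8\ell\, T^{-A-13/5}\leq T^{-A-1}.
\end{align*}
\end{proof}

\begin{lemma}\label{lem-step}
Let $A$ and $T$ be as in Lemma \ref{lem-safe}. For all $v\neq 0$, $j\geq 0$ and $Y\in\mathbb{R}$, we have
\begin{align}\label{step}
\mu\big\{z:\nu_{j+T}(v;z)\leq Y-\ell^{j+30T},\ \ \nu_{j+2T}(v;z)>Y\big\}\leq 2T^{-A}.
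\end{align}
\end{lemma}
\begin{proof}
Let $Z=\{z:\nu_{j+2T}(v;z)>Y\}$ and $I=\lfloor T/(2h)\rfloor$. For $0\leq i\leq I$ put $j_i=j+2hi$ and $t_i=2T-2hi$, so that $T\leq t_i\leq 2T$. Let
\begin{align*}
V_i:=\big\{z:\nu_{j_i}(v;z)\leq Y-\ell^{j+30T}\big\},
\end{align*}
which is a union of cells of level $j_i$. On $V_i\cap Z$ we have
\begin{align*}
\nu_{j_i+t_i}(v;z)-\nu_{j_i}(v;z)>\ell^{j+30T}\geq\ell^{j_i+15t_i}.
\end{align*}
By \eqref{rescale} and Lemma \ref{lem-thin}(1), the part of $Z$ in any one of the cells of $V_i$ becomes $t_i$-thin after rescaling. We apply Lemma \ref{lem-safe} in each of these cells. For $i<I$ this gives a union $S_i\subseteq V_i$ of cells of level $j_{i+1}$ such that $\mu(S_i\cap Z)\leq T^{-A-1}$, and $S_i$ fills a proportion at least $T^{-1/2}$ of every cell of level $j_i$ in $V_i$.

The set $\bigcap_{i'<i}(V_{i'}\setminus S_{i'})$ is a union of cells of level $j_i$. By induction on $i$ we obtain
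\begin{align*}
\mu\Big(\bigcap_{i<I}(V_i\setminus S_i)\Big)\leq (1-T^{-1/2})^I\leq T^{-A},
\end{align*}
since $I\geq T^{3/4}-1$ and $T$ is large. A point of the set in \eqref{step} lies in $Z$ and in every $V_i$. So it lies either in the intersection above or in some $S_i\cap Z$. The lemma follows because $I\leq T$.
\end{proof}

We can now prove the gap theorem.

\begin{lemma}\label{lem-gap}
Let $A\geq 1$. For every nonzero $v\in\F_\ell((q))$, all integers $1\leq j\leq m$ and all real $w\geq 2$, we have
\begin{align}\label{gap}
\mu\big\{z:\nu_j(v;z)\leq \tfrac12w\ell^m,\ \ \nu_m(v;z)>w\ell^m\big\}\ll j^{-A}+(\log w)^{-A}.
\end{align}
The implied constant depends only on $\ell$ and $A$.
\end{lemma}
\begin{proof}
We may assume that $j$ and $y:=\log_\ell w$ are large. Put $m_0=m$ and $Y_0=w\ell^m$. As long as $m_i>j$, define
\begin{align*}
T_i&=\min\left(\left\lfloor\frac{y+m-m_i}{60}\right\rfloor,\left\lfloor\frac{m_i}{2}\right\rfloor\right),\\
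m_{i+1}&=m_i-T_i,\qquad Y_{i+1}=Y_i-\ell^{m_i+28T_i}.
\end{align*}
All $T_i$ are large, and the process stops at some $m_I\leq j$. Since
\begin{align*}
m_i+28T_i\leq m+\frac y2-\frac{m-m_i}{2},
\end{align*}
we have $Y_0-Y_I\leq 4\sqrt w\,\ell^m\leq \frac12w\ell^m$.

A point $z$ of the set in \eqref{gap} therefore satisfies $\nu_{m_0}(v;z)>Y_0$ and $\nu_{m_I}(v;z)\leq Y_I$. Hence for some $i<I$ we have $\nu_{m_{i+1}}(v;z)\leq Y_{i+1}$ and $\nu_{m_i}(v;z)>Y_i$. By Lemma \ref{lem-step}, with $m_i-2T_i$ in place of $j$, the measure in \eqref{gap} is at most $2\sum_{i<I}T_i^{-A}$.

When the first term gives the minimum defining $T_i$, the quantity $y+m-m_i$ grows by a factor at least $121/120$. These steps contribute $O(y^{-A})$. At each of the other steps $m_i>j$ and $m_{i+1}\leq 2m_i/3$, so they contribute $O(j^{-A})$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
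We may assume that $R$ is large in terms of $M$, $s$ and $A$. By orthogonality of the characters of $(\Z/M\Z)^s$, it suffices to prove that for every nonzero $(c_0,\dots,c_{s-1})\in(\Z/M\Z)^s$,
\begin{align}\label{pair-sum}
\sum_{0\leq n,n'<X}\left|\E_g\,\e\Big(\frac1M\sum_{i=0}^{s-1}c_i\big(a_g(n+i)-a_g(n'+i)\big)\Big)\right|\ll\frac{X^2}{(\log R)^A}.
\end{align}
Modulo a power of $q$ and a power of a prime $\ell$, the image of $\mathcal{G}$ is a finite $\ell$-group. So its image modulo $M$ is the direct product of its images modulo the prime powers dividing $M$ exactly, and the mean in \eqref{pair-sum} factors accordingly. We keep the factor at one prime $\ell$ where the character is nontrivial, and bound the other factors by $1$. The remaining factor has the form
\begin{align*}
\E_g\,\e\big(\Lambda(g)/\ell^\beta\big),\qquad \Lambda(g):=[q^{n_1}]F_g-[q^{n_2}]F_g,\qquad F_g:=Pug.
\end{align*}
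Here $n_1=n+s-1$ and $n_2=n'+s-1$ are less than $2X$, we have $\beta\geq 1$, and $P\in\Z[q]$ is a polynomial of degree less than $s$ which is nonzero modulo $\ell$. We write $\overline{F}_g$ for the reduction of $F_g$ modulo $\ell$.

Let $B=\ell^m$ be the least power of $\ell$ with $BR\geq 2X$. Then $m\geq 1$ and $B\leq 2\ell X/R$. Put $w=\sqrt R$. The pairs with $|n_1-n_2|\leq 2wB$ contribute $O(X^2/\sqrt R)$ to \eqref{pair-sum}. By symmetry we may now assume that $n_1-n_2>2wB$. We claim that
\begin{align}\label{switch}
\big|\E_g\,\e\big(\Lambda(g)/\ell^\beta\big)\big|\leq \E_g\,\mathbf{1}\big[\ord\pi_{m,n_1}\overline{F}_g>wB\big].
\end{align}

To see this, let $d$ run over the integers with $n_1/2<Bd\leq n_1$, and put
\begin{align*}
\theta_d(g):=[q^{n_1-Bd}]\,(1-q^{n_1-n_2})\overline{F}_g\in\F_\ell.
\end{align*}
Since $d<R$, there is $g_d\in\mathcal{G}$ with $g_d\equiv 1+q^d\pmod{q^{R+1}}$. In the ring $\Z[q]/(q^{n_1+1})$ we have $g_d^B\equiv 1+q^{Bd}\pmod\ell$ and $q^{2Bd}=0$. Hence
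\begin{align*}
g_d^{B\ell^{\beta-1}}\equiv(1+q^{Bd})^{\ell^{\beta-1}}=1+\ell^{\beta-1}q^{Bd}\pmod{\ell^\beta}.
\end{align*}
Multiplying $g$ by this element of $\mathcal{G}$ adds $\ell^{\beta-1}\theta_d(g)$ to $\Lambda(g)$ modulo $\ell^\beta$. It changes none of the values $\theta_{d'}(g)$, because $n_1-Bd'<Bd$. So $\e(\Lambda(g)/\ell^\beta)$ has mean zero on every fiber of the map $g\mapsto(\theta_d(g))_d$, except possibly the fiber over zero.

The exponents $n_1-Bd$ are precisely the integers in $[0,n_1/2)$ congruent to $n_1$ modulo $B$. Both $n_1/2$ and $n_1-n_2$ exceed $wB$. Thus $\ord\pi_{m,n_1}\overline{F}_g>wB$ on the fiber over zero, and \eqref{switch} follows.

Each class modulo $B$ contains $O(X/B)$ values of $n_1$. Moreover, $\mathcal{G}$ contains $(q;q)_\infty^{24/\kappa}$, so replacing $\overline{F}_g$ by $G^k\overline{F}_g$ with $k\in\Z$ does not change the mean on the right of \eqref{switch}. It therefore remains to show that
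\begin{align}\label{remain}
\E_g\,\mu\big\{z:\nu_m(\overline{F}_g;z)>wB\big\}\ll(\log R)^{-A}.
\end{align}
Let $j=\min(m,\lfloor\frac12\log_\ell w\rfloor)$. The left side of \eqref{remain} is at most
\begin{align}\label{early}
\E_g\,\mu\big\{z:\nu_j(\overline{F}_g;z)>w/2\big\}+O\big((\log R)^{-A}\big).
\end{align}
This is trivial if $j=m$, and it follows from Lemma \ref{lem-gap} otherwise.

Since $\mathcal{G}$ is $R$-full, for each $k$ the series $G^kug$ is uniformly distributed modulo $(\ell,q^{R+1})$ among the series with constant term $1$. The reduction of $P$ has order less than $s$. So the coefficients of $q^s,\dots,q^R$ in $G^k\overline{F}_g$ are independent and uniformly distributed in $\F_\ell$. Every class modulo $\ell^j$ contains at least $\sqrt w/3$ integers in $[s,w/2]$. Hence the first term of \eqref{early} is at most $\ell^{-\sqrt w/3}$. This proves \eqref{remain} and the theorem.
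\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The products \eqref{gen-eta} form a group $\mathcal{G}$ isomorphic to $\mathcal{K}_N$. It contains $(q;q)_\infty$. For each $1\leq d\leq N/2$ it contains a series $1+q^d+O(q^{d+1})$, obtained by taking for $\mathbf{k}$ the indicator function of $\{d,-d\}$. Hence $\mathcal{G}$ is $\lfloor N/2\rfloor$-full. We apply Theorem \ref{thm-group} with $u=1$, with $\mathcal{N}=\{0,\dots,X-1\}$ and with $3A$ in place of $A$. The result follows from Chebyshev's inequality, summed over the $M^s$ values of $\mathbf{b}$.
\end{proof}

\begin{rem}
The hypothesis $(q;q)_\infty\in\mathcal{G}$ cannot simply be dropped from Theorem \ref{thm-group}. The products $\prod_{d\leq R}(1-q^d)^{k_d}$ form an $R$-full group. Suppose that for some $j$ the least nonnegative residues modulo $\ell^j$ of all the $k_d$ are less than $\ell^j/(2R^2)$, while that of $n$ is at least $\ell^j/2$. Modulo $\ell$, the product is then a polynomial of degree less than $\ell^j/2$ times a series in $q^{\ell^j}$, and so its coefficient of $q^n$ vanishes. Looking at disjoint blocks of digits, we see that this happens for almost all $(k_1,\dots,k_R,n)$. This is the fractal behavior familiar from Pascal's triangle \cite{Willson}.
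\end{rem}

\begin{rem}
For a fixed group and $u=1$, the mean square in Theorem \ref{thm-group} is not $o(X^2)$ in general. For example, the squares have positive density in $\mathcal{G}$, and modulo $2$ they never have two consecutive odd coefficients. So an error term that tends to zero only with $R$ is unavoidable.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Since $24/\kappa$ is an $\ell$-adic unit, we may replace $(q;q)_\infty^{-k}$ by $G^k$. It is then enough to bound the measure of
\begin{align*}
\mathcal{Z}:=\{z: w\ell^m<\nu_m(1;z)<\infty\}.
\end{align*}
We may assume that $w$ is large. Let $j=\min\big(m,\lfloor\frac1{15}\log_\ell(w/2)\rfloor\big)$. If $z\in\mathcal{Z}$, then $\nu_j(1;z)$ is finite, and Lemma \ref{lem-det}(1) with $n=1$ gives $\nu_j(1;z)\leq\ell^{15j}\leq w/2$. If $j=m$, this shows that $\mathcal{Z}$ is empty. Otherwise $j\gg\log w$, and the bound follows from Lemma \ref{lem-gap}.
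\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-digits}]
First we note that if $\ell\nmid k$, then \eqref{test-cong} cannot hold for all $n$. Indeed, $\pi_{m,0}G^k\neq 0$ and $\sigma_\gamma(k,0)=(k,\gamma k)$. For $\ell\in\{2,3\}$ every $\gamma\in\Z_\ell$ is allowed. So $\pi_{m,r}G^k\neq 0$ for every $r$, by Lemma \ref{lem-det}(2) with $n=1$.

Let $0<\varepsilon<1$. By Theorem \ref{thm-test} we can choose $w$ such that, for every $m\geq 1$, all but a proportion $\varepsilon$ of the pairs $(k_0,r)$ modulo $\ell^m$ with $\ell\nmid k_0$ satisfy
\begin{align}\label{good}
\ord\pi_{m,r}\big((q;q)_\infty^{-k_0}\bmod\ell\big)<w\ell^m.
\end{align}
Put $T=\lceil \ell w/\varepsilon\rceil$. For $X>T$ let $B=\ell^m$ be the least power of $\ell$ with $BT\geq X$. Then $m\geq 1$ and $wB\leq\varepsilon X$.

Expand the square in the theorem and write $k=k_0+By$ with $0\leq k_0<B$. We obtain the average, over $k_0$ and $0\leq n,n'<X$, of the mean over $y$ of $\e\big(a\psi(y)/\ell^\beta\big)$, where
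\begin{align*}
\psi(y):=p_{k_0+By}(n)-p_{k_0+By}(n').
\end{align*}
By symmetry, and at a cost of $O(\varepsilon)$, we need only consider the triples for which $n-n'>wB$ and \eqref{good} holds with $r=n$.

Let $H=(q;q)_\infty^{-1}$. The binomial theorem gives
\begin{align*}
\psi(y)=\sum_{i\geq 0}b_i\binom yi,\qquad b_i=[q^n]\,(1-q^{n-n'})H^{k_0}(H^B-1)^i.
\end{align*}
Modulo $\ell$, the series $H^B-1$ is a series in $q^B$ with leading term $q^B$. If $\nu$ is the order in \eqref{good}, it follows that $\ell\nmid b_i$ for $i=(n-\nu)/B\geq 1$. So $\psi$ is not constant modulo $\ell$.

Let $\mathfrak{a}$ be the ideal $(\ell,q^{B/\ell})$ of $\Z[[q]]$. Since $H^{B/\ell}-1\in\mathfrak{a}$, we have $H^B-1\in\mathfrak{a}^2$. As $n<BT$, this gives $v_\ell(b_i)\geq 2i-\ell T$, where $v_\ell$ is the $\ell$-adic valuation. Since $v_\ell(i!)\leq i$, the function $\varphi=\ell^{\ell T}\psi$ is given by a power series in the set
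\begin{align*}
\mathcal{C}:=\Big\{\sum_{i\geq 0} c_iy^i: v_\ell(c_i)\geq i \text{ for all } i,\ \ v_\ell(c_i)\leq \ell T\text{ for some } 1\leq i\leq \ell T\Big\}.
\end{align*}
This set is compact and depends only on $\ell$ and $T$.

For every $\varphi\in\mathcal{C}$, the derivative $\varphi'$ is a nonzero power series converging on $\Z_\ell$, so it has finitely many zeros there. The measure of $\{y\in\Z_\ell: \ell^K\mid\varphi'(y)\}$ is a locally constant function of $\varphi$, and it decreases to $0$ as $K\rightarrow\infty$. By Dini's theorem there is one $K\geq 1$ for which it is at most $\varepsilon$ for all $\varphi\in\mathcal{C}$.

Suppose that $v_\ell(\varphi'(y_0))<K$. For $y,y'\in y_0+\ell^K\Z_\ell$ we have
\begin{align*}
v_\ell\big(\varphi(y)-\varphi(y')\big)=v_\ell(y-y')+v_\ell(\varphi'(y_0)).
\end{align*}
So $\varphi$ carries the uniform measure on this disc to the uniform measure on a coset of $\ell^K\varphi'(y_0)\Z_\ell$. The mean of $\e(a\psi(y)/\ell^\beta)$ over the disc therefore vanishes once $\beta\geq 2K+v_\ell(a)$. For such $\beta$ and all $X>T$, the mean square in the theorem is $O(\varepsilon)$. This completes the proof.
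\end{proof}

\end{document}
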